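\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of gradient bounds]{A short proof of the gradient bounds for strongly singular or degenerate parabolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study systems $\partial_tu-\dive A(x,t,Du)=f$ of Uhlenbeck type whose diffusion vanishes for $|Du|\le1$ and has $p$-growth for large gradients. Ambrosio and B\"auerlein proved that $Du$ is locally bounded when $p>\frac{2n}{n+2}$ and $f$ lies in a Zygmund space, and also when $1<p\le\frac{2n}{n+2}$, $f=0$ and $u$ is bounded. We give a short, self-contained proof of both of their estimates. We freeze the diffusion coefficient above a large level and estimate the gradient truncated at the same level. One De Giorgi lemma then serves for all $p>1$, and no regularity theory for $p$-Laplace systems is needed. The proof also yields polynomial dependence on $f$ and covers data in the Lorentz space $L^{n+2,1}$.
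\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ be bounded and open, $n\ge2$, and let $T>0$ and $N\ge1$. This paper concerns the spatial gradient of weak solutions $u:\Omega_T\to\R^N$ to
\begin{equation}\label{eq:sys}
\partial_tu-\dive A(x,t,Du)=f\qquad\text{in }\Omega_T=\Omega\times(0,T).
\end{equation}
The model vector field is
\[
A(\xi)=(|\xi|-1)_+^{p-1}\frac{\xi}{|\xi|},\qquad p>1.
\]
It vanishes on the unit ball, so solutions need not have second derivatives, and boundedness of $Du$ is the natural question.

In the stationary case, Lipschitz estimates under assumptions made only for large gradients go back to Chipot and Evans \cite{CE}. For the model above they are due to Brasco \cite{Br} and to Clop, Giova, Hatami and Passarelli di Napoli \cite{CGHP}. For the parabolic $p$-Laplacian, gradient bounds were proved by DiBenedetto and Friedman \cite{DF} and, for bounded solutions in the subcritical range, by Choe \cite{Ch}; see \cite[Chapter VIII]{DB}. Kuusi and Mingione \cite{KM1} reached data in $L^{n+2,1}$. Asymptotically regular parabolic systems were treated in \cite{KM2,Bo}, and systems with Orlicz growth in \cite{DSS,OSS}. For the class \eqref{eq:sys}, the gradient bound is due to Ambrosio and B\"auerlein \cite{AB}. Our purpose is to give a much shorter proof of their theorem, in the following form.

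\begin{thm}\label{thm:main}
Let $1<p<\infty$ and $f\in L^{\hat n+2}\log^\alpha L_{loc}(\Omega_T,\R^N)$, with $\hat n$ as in \eqref{eq:nhat} and $\alpha>\hat n+2$. Let $A$ be given by \eqref{eq:A}, with $(\mathrm H_1)$--$(\mathrm H_4)$ in force, and let
\[
u\in C^0\big((0,T);L^2(\Omega,\R^N)\big)\cap L^p\big(0,T;W^{1,p}(\Omega,\R^N)\big)
\]
be a weak solution of \eqref{eq:sys}. Take $Q_r(z_1)\Subset Q_R(z_0)\Subset\Omega_T$ and $r,s\in(0,1)$, and put
\[
Y:=\fint_{Q_r(z_1)}(1+|Du|)^p\,dz .
\]
\textup{(a)} If $p>\frac{2n}{n+2}$, then, with $\kappa:=\min\big\{2,\frac{p(\hat n+2)-2\hat n}{2}\big\}$ and $c=c(n,N,\hat n,\alpha,p,C_1,K)$,
\[
\esssup_{Q_{sr}(z_1)}|Du|\le\frac{c}{(1-s)^{\frac{\hat n+2}{\kappa}}}
\exp\bigg(c\,\frac{\|f\|_{L^{\hat n+2}\log^\alpha L(Q_r(z_1))}}{r^{\frac{n-\hat n}{\alpha}}}\bigg)\,Y^{\frac1\kappa}.
\]
\textup{(b)} If $1<p\le\frac{2n}{n+2}$, $f=0$ and $U:=\|u\|_{L^\infty(Q_R(z_0))}<\infty$, then, with $c=c(n,N,p,C_1,K)$,
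\[
\esssup_{Q_{sr}(z_1)}|Du|\le c\,\frac{(1+U^2)^{\frac{n+2}{2p}}}{[(1-s)^2r]^{\frac{n+2}{p}}}\,Y^{\frac1p}.
\]
\end{thm}

As in \cite{AB}, the parameter $\hat n$ is
\begin{equation}\label{eq:nhat}
\hat n:=n\quad\text{if }n>2,\qquad \hat n:=2+\beta\quad\text{if }n=2,
\end{equation}
where $\beta>0$, and $\beta<\frac{4(p-1)}{2-p}$ if $p<2$. This makes $\kappa$ positive in (a).

Theorem \ref{thm:main} contains \cite[Theorem 1.1]{AB}. That result assumes $\alpha>2\hat n+3$ and has the norm of $f$ raised to some power $\Theta(\hat n,\alpha)>0$; we obtain $\Theta=1$.

We actually prove two sharper estimates, in which $\hat n$ plays no role. Set
\[
\kappa_0:=\min\Big\{2,\frac{p(n+2)-2n}{2}\Big\},\qquad \vartheta:=\frac{(n+1)p-n}{n+2}>0,
\]
and let $[f]$ be defined by \eqref{eq:bracket}. This quantity is controlled both by the Zygmund norm above and by the $L^{n+2,1}$ norm. For $p>\frac{2n}{n+2}$ we show that
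\begin{equation}\label{eq:sharpa}
\esssup_{Q_{sr}(z_1)}|Du|\le c\bigg(\frac{Y}{(1-s)^{n+2}}\bigg)^{\frac1{\kappa_0}}+c\,[f]^{\frac1\vartheta},
\end{equation}
and for $1<p\le2$, $f=0$ and $U<\infty$ that
\begin{equation}\label{eq:sharpb}
\esssup_{Q_{sr}(z_1)}|Du|\le c+c\bigg(\frac{U}{(1-s)r}\bigg)^{\frac2p}.
\end{equation}
For systems of $p$-Laplace type, bounds like \eqref{eq:sharpa} are due to Kuusi and Mingione \cite{KM1}, and bounds like \eqref{eq:sharpb} to B\"ogelein, Duzaar, Gianazza, Liao and Scheven \cite[Theorem 1.1]{BDGLS}. We use neither result.

\subsection{Structural conditions on the vector field $A$}
The hypotheses are those of \cite{AB}. The function $F:\Omega_T\times[0,\infty)\to[0,\infty)$ is measurable in $(x,t)$ and differentiable almost everywhere in $x$. In the last variable it is convex, zero on $[0,1]$, and of class $C^1(\R^+)\cap C^2(\R^+\setminus\{1\})$. There are constants $L,K>0$ and $C_1>1$ such that, for $s>1$ and almost all $x,y,t$,
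\begin{align*}
L^{-1}(s-1)^p\le F(x,t,s)&\le Ls^p,\tag{$\mathrm H_1$}\\
C_1^{-1}(s-1)^{p-1}\le\partial_sF(x,t,s)&\le C_1(s-1)^{p-1},\tag{$\mathrm H_2$}\\
C_1^{-1}(s-1)^{p-2}\le\partial_{ss}F(x,t,s)&\le C_1(s-1)^{p-2},\tag{$\mathrm H_3$}\\
|\partial_sF(x,t,s)-\partial_sF(y,t,s)|&\le K|x-y|s^{p-1}.\tag{$\mathrm H_4$}
\end{align*}
As usual, we work with the representative of $\partial_sF$ that is Lipschitz in $x$. The vector field is
\begin{equation}\label{eq:A}
A(x,t,\xi):=\partial_sF(x,t,|\xi|)\frac{\xi}{|\xi|},\qquad A(x,t,0):=0 .
\end{equation}

\subsection{Strategy of the proof}
The proof in \cite{AB} uses approximations with $p$-growth and quotes from \cite{DB} that their gradients are bounded. It then runs two Moser iterations and tracks how the constants depend on the exponent. The subcritical range requires a further interpolation with second derivatives. The proof in \cite{BDGLS} likewise establishes qualitative boundedness first, after raising the integrability of the gradient when $p$ is small.

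We avoid these steps by freezing the diffusion coefficient for gradients below $1+1/M$ and above $M$. The resulting system is uniformly parabolic with quadratic growth, so its solution $w$ has second derivatives by the standard difference quotient argument. The main observation is that, for large gradients, the diffusivity depends only on
\[
\bar v:=\min\{|Dw|,M\},
\]
\emph{which is bounded by construction}. Where $|Dw|>k$ and $\bar v\le4k$, the diffusivity is comparable to $k^{p-2}$, however large $|Dw|$ may be. A De Giorgi lemma of linear type therefore applies, and it halves the supremum of $\bar v$ up to a controlled error. Absorption bounds $\bar v$ independently of $M$, and once $M$ exceeds this bound we have $\bar v=|Dw|$. Parts (a) and (b) differ only in how one smallness condition is checked. In the limit we need only $w\to u$ in $L^2$.

The individual tools have a history. The two-sided truncation is the relaxation of Diening, Fornasier, Tomasi and Wank \cite{DFTW}; related approximations appear in regularity theory in \cite{BM,Oh}. Intrinsic cylinders, the sign computation for Uhlenbeck systems and the absorption of a supremum are classical \cite{DF,DB}. De Giorgi's method is applied to the gradient in \cite{DB,KM1,DSS}. Choosing the levels adaptively is an idea of Kilpel\"ainen and Mal\'y \cite{KiM}, used for gradient bounds in \cite{KM1}. Testing only where the gradient is large, and using a maximum principle for the approximations, are as in \cite{AB}. Our contribution is to organize the whole argument around $\bar v$.

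\subsection{Plan of the paper}
Section \ref{sec:prelim} collects the tools and defines the truncated vector field. Sections \ref{sec:reg} and \ref{sec:diff} treat the regularized problems and their second derivatives. The gradient bound for these problems is proved in Section \ref{sec:local}, and Theorem \ref{thm:main} follows in Section \ref{sec:final}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and basic tools}
Unless otherwise stated, $c$ depends only on $n,N,p,C_1,K$, while $c_M$ may also depend on $M$. We write $a\simeq b$ for $c^{-1}b\le a\le cb$. A weak solution is a function in the class of Theorem \ref{thm:main} that satisfies \eqref{eq:sys} in distributions. Throughout, $f\in L^2_{loc}(\Omega_T,\R^N)$. For $z=(x,t)$ and $k>0$ we put
\[
Q_\rho(z):=B_\rho(x)\times(t-\rho^2,t),\qquad Q^k_\rho(z):=B_\rho(x)\times(t-k^{2-p}\rho^2,t).
\]
The cylinders of Theorem \ref{thm:main} are fixed from now on, and $Q_\tau:=Q_\tau(z_1)$. A \emph{cut-off function} for a cylinder $Q$ is a smooth $\eta:\overline Q\to[0,1]$ that vanishes near the parabolic boundary $\partial_{\rm par}Q$.

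Let $q:=\frac{2(n+2)}{n}$, so that $\frac12-\frac1q=\frac1{n+2}$. For a ball $B$, an interval $I$ and $\psi\in L^\infty(I;L^2(B))\cap L^2(I;W^{1,2}_0(B))$, the parabolic Sobolev inequality \cite[Chapter I, Proposition 3.1]{DB} reads
\begin{equation}\label{eq:sob}
\int_{B\times I}|\psi|^q\,dz\le c(n)\Big(\esssup_{I}\int_B\psi^2\,dx\Big)^{\frac2n}\int_{B\times I}|D\psi|^2\,dz .
\end{equation}
We also need the usual absorption lemma \cite[Lemma 6.1]{Gi}.

\begin{lem}\label{lem:abs}
Let $b_0,b_1\ge0$ and $\gamma>0$. Suppose that $S:[\tau_0,r]\to[0,\infty)$ is bounded and
\[
S(\tau)\le\tfrac12S(\tau')+b_0+b_1(\tau'-\tau)^{-\gamma}\qquad\text{for }\tau_0\le\tau<\tau'\le r.
\]
Then $S(\tau_0)\le c(\gamma)\big(b_0+b_1(r-\tau_0)^{-\gamma}\big)$.
\end{lem}

\begin{proof}
Iterate along $\tau_j=r-\theta^j(r-\tau_0)$, where $\theta^{-\gamma}=3/2$. The errors form geometric series, and $2^{-j}S(\tau_j)\to0$.
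\end{proof}

\subsection{Orlicz spaces}
Let $\Psi(s):=s^{\hat n+2}\log^\alpha(e+s)$. The norm of $f$ in $L^{\hat n+2}\log^\alpha L(Q_r)$ is the infimum of all $\lambda>0$ with $\int_{Q_r}\Psi(|f|/\lambda)\,dz\le1$. The datum will enter our estimates through
\begin{equation}\label{eq:bracket}
\omega(m):=\sup_{E\subset Q_r,\ |E|\le m}\|f\|_{L^2(E)},\qquad
[f]:=\int_0^{|Q_r|}m^{-\frac1q}\,\omega(m)\,\frac{dm}{m}.
\end{equation}

\begin{lem}\label{lem:orlicz}
If $\alpha>\hat n+2$, then $[f]\le c(n,\hat n,\alpha)\,r^{\frac{\hat n-n}{\alpha}}\|f\|_{L^{\hat n+2}\log^\alpha L(Q_r)}$.
\end{lem}

\begin{proof}
By homogeneity we may assume that the norm equals $1$. Let $b:=\Psi^{-1}(1/m)$. Since $\Psi(s)/s^2$ increases, $|f|^2\le b^2(1+m\Psi(|f|))$, and hence $\omega(m)^2\le2mb^2$. From $1/m\le(e+b)^{\hat n+2+\alpha}$ we get $\log(e+1/m)\le c\log(e+b)$, so that $b^{\hat n+2}\le c\,m^{-1}\log^{-\alpha}(e+1/m)$. As $\alpha>\hat n+2$ and $r<1$, it follows that
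\[
[f]\le c\,|Q_r|^{\frac1{n+2}-\frac1{\hat n+2}}\int_0^{|B_1|}\log^{-\frac{\alpha}{\hat n+2}}\Big(e+\frac1m\Big)\frac{dm}{m}
\le c\,r^{\frac{\hat n-n}{\hat n+2}}\le c\,r^{\frac{\hat n-n}{\alpha}}.\qedhere
\]
\end{proof}

\begin{rem}
If $f^*$ is the decreasing rearrangement of $|f|$ on $Q_r$, then $\omega(m)=\|f^*\|_{L^2(0,m)}\le\frac12\int_0^m\tau^{-1/2}f^*(\tau)\,d\tau$. By Fubini's theorem, $[f]\le c(n)\int_0^\infty\tau^{\frac1{n+2}}f^*(\tau)\frac{d\tau}{\tau}$, and the last integral is the norm of $f$ in $L^{n+2,1}(Q_r)$.
\end{rem}

\subsection{Truncation of the vector field $A$}
For $M\ge4$ let $\pi(s)$ be the point of $[1+\frac1M,M]$ nearest to $s$, and let $\bar s:=\min\{s,M\}$. Define
\[
a(x,t,s):=\frac{\partial_sF(x,t,\pi(s))}{\pi(s)},\qquad g(x,t,s):=s\,a(x,t,s),\qquad A_M(x,t,\xi):=a(x,t,|\xi|)\,\xi .
\]
We often omit $(x,t)$. The symbols $a_s$ and $g_s=a+sa_s$ denote right derivatives in $s$.

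\begin{lem}\label{lem:trunc}
The following statements hold.
\begin{enumerate}
\item[(i)] We have $c_M^{-1}\le a,\,g_s\le c_M$, and $a$ is $c_M$-Lipschitz in $(x,s)$. The field $A_M$ is Lipschitz and strongly monotone in $\xi$, uniformly in $(x,t)$.
\item[(ii)] If $s\ge2$, then $a\simeq g_s\simeq\bar s^{\,p-2}$ and $|a(x,t,s)-a(y,t,s)|\le K|x-y|\,\bar s^{\,p-2}$.
\item[(iii)] If $|\xi|\le M$, then $|A_M(\xi)-A(\xi)|\le cM^{1-p}$.
\item[(iv)] If $|\zeta|\le M$ and $s=|\xi|$, then $\bar s^{\,p-2}s^2\le c\langle A_M(\xi)-A_M(\zeta),\xi-\zeta\rangle+c(1+|\zeta|)^p$.
\end{enumerate}
\end{lem}

\begin{proof}
On $[1+\frac1M,M)$ we have $g=\partial_sF$ and $g_s=\partial_{ss}F$. Outside this interval, $g_s=a$ is locally constant in $s$. Off two spheres, $D_\xi A_M$ is symmetric with eigenvalues $a$ and $g_s$. Thus (i) and (ii) follow from $(\mathrm H_2)$--$(\mathrm H_4)$. In (iii), the two fields differ only for $|\xi|<1+\frac1M$, where both are bounded by $C_1M^{1-p}$.

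For (iv), suppose first that $s\le2|\zeta|+4$. Then $s\le3\bar s$, so $\bar s^{\,p-2}s^2\le9s^p\le c(1+|\zeta|)^p$, and the scalar product is nonnegative. Otherwise $s/2>|\zeta|+2$, and the Cauchy--Schwarz inequality and (ii) give
\[
\langle A_M(\xi)-A_M(\zeta),\xi-\zeta\rangle\ge\big(g(s)-g(|\zeta|)\big)(s-|\zeta|)\ge\big(g(s)-g(\tfrac s2)\big)\tfrac s2\ge c^{-1}\bar s^{\,p-2}s^2.\qedhere
\]
\end{proof}

\section{The regularized parabolic problems}\label{sec:reg}

Put $H:=A(\cdot,Du)\in L^{p'}(\Omega_T)$, and let $u_\eps,H_\eps,f_\eps$ be the standard space-time mollifications of $u,H,f$. For small $\eps$ they are smooth on $\overline{Q_r}$, where they satisfy $\partial_tu_\eps-\dive H_\eps=f_\eps$. Choose $M=M(\eps)\ge\max\{4,1/\eps,\|Du_\eps\|_{L^\infty(Q_r)}\}$ so large that
\begin{equation}\label{eq:G}
G_\eps:=H_\eps-A_M(\cdot,Du_\eps)\qquad\text{satisfies}\qquad M^{1-p}\|G_\eps\|_{L^\infty(Q_r)}\le\eps .
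\end{equation}
This is possible because, by Lemma \ref{lem:trunc}(iii), $\|G_\eps\|_{L^\infty(Q_r)}$ stays bounded as $M\to\infty$. The same item gives $G_\eps\to0$ in $L^{p'}(Q_r)$ as $\eps\to0$, since both $H_\eps$ and $A(\cdot,Du_\eps)$ tend to $H$ in that space.

By Lemma \ref{lem:trunc}(i) and the existence theorem for monotone operators \cite[Chapter 2, Theorem 1.2]{Li}, the problem
\begin{equation}\label{eq:P}
\partial_tw-\dive A_M(x,t,Dw)=f\quad\text{in }Q_r,\qquad w=u_\eps\quad\text{on }\partial_{\rm par}Q_r,\tag{$\mathcal P_\eps$}
\end{equation}
has a solution $w=w_\eps$ with $w-u_\eps\in C^0_tL^2_x\cap L^2_tW^{1,2}_{0,x}$ and $\partial_tw\in L^2_tW^{-1,2}_x$. We write
\[
v:=|Dw|,\qquad\bar v:=\min\{v,M\},\qquad\mathcal E_\eps:=\int_{Q_r}\bar v^{\,p-2}v^2\,dz<\infty,
\]
where the integrand is understood to be $0$ if $v=0$.

\begin{lem}\label{lem:conv}
As $\eps\to0$, we have $w_\eps\to u$ in $L^2(Q_r)$ and $\limsup\mathcal E_\eps\le c\,|Q_r|\,Y$.
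\end{lem}

\begin{proof}
Consider the finite quantity
\[
X:=\sup_t\int_{B_r(x_1)}|w-u_\eps|^2\,dx+\int_{Q_r}\langle A_M(Dw)-A_M(Du_\eps),Dw-Du_\eps\rangle\,dz .
\]
By Lemma \ref{lem:trunc}(iv),
\begin{equation}\label{eq:EX}
\mathcal E_\eps\le cX+c\int_{Q_r}(1+|Du_\eps|)^p\,dz .
\end{equation}
Subtracting the systems for $w$ and $u_\eps$ and testing with $w-u_\eps$, we find
\[
X\le c\int_{Q_r}|G_\eps|\,(v+|Du_\eps|)\,dz+c\,\|f-f_\eps\|_{L^2(Q_r)}X^{\frac12}.
\]
The integrand of $\mathcal E_\eps$ equals $v^p$ on $\{v\le M\}$ and is at least $M^{p-1}v$ on $\{v>M\}$. Hence \eqref{eq:G} gives
\[
\int_{Q_r}|G_\eps|\,v\,dz\le\|G_\eps\|_{L^{p'}(Q_r)}\,\mathcal E_\eps^{1/p}+\eps\,\mathcal E_\eps .
\]
Together with \eqref{eq:EX}, this shows that $X\le o(1)(1+X)$ as $\eps\to0$. Thus $X\to0$, and both claims follow.
\end{proof}

\begin{lem}[Maximum principle]\label{lem:max}
If $f=0$, $U<\infty$ and $\eps$ is small, then $|w|\le U$ in $Q_r$.
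\end{lem}

\begin{proof}
For small $\eps$ we have $|u_\eps|\le U$ on $\overline{Q_r}$. If $e\in\R^N$ is a unit vector, then $h:=e\cdot w$ solves the scalar equation $\partial_th=\dive(a(x,t,v)Dh)$. Testing it with $(h-U)_+$, which vanishes on $\partial_{\rm par}Q_r$, gives $h\le U$.
\end{proof}

\section{Weak differentiability}\label{sec:diff}

From now on, $a$ and $a_s$ are evaluated at $(x,t,v(x,t))$.

\begin{lem}\label{lem:diff}
For every $\tau<r$, the maps $Dw$ and $A_M(\cdot,Dw)$ have weak spatial derivatives in $L^2(Q_\tau)$. Almost everywhere on $\{v>2\}$,
\begin{equation}\label{eq:chain}
D_i[A_M(\cdot,Dw)]=a\,D_iDw+(a_sD_iv+b_i)\,Dw,\qquad\text{where }|b_i|\le K\bar v^{\,p-2}.
\end{equation}
\end{lem}

\begin{proof}
Let $\Delta_h$ be the difference quotient in the direction $e_i$. By Lemma \ref{lem:trunc}(i),
\[
|\Delta_h[A_M(\cdot,Dw)]|\le c_M(|\Delta_hDw|+v),\qquad
\langle\Delta_h[A_M(\cdot,Dw)],\Delta_hDw\rangle\ge c_M^{-1}|\Delta_hDw|^2-c_Mv^2 .
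\]
Apply $\Delta_h$ to \eqref{eq:P} and test with $\eta^2\Delta_hw$, where $\eta$ is a cut-off function for $Q_r$ and $h$ is small. The term containing $f$ is at most $\|f\|_{L^2(Q_r)}\|D(\eta^2\Delta_hw)\|_{L^2(Q_r)}$. Young's inequality then gives
\[
\int_{Q_r}\eta^2|\Delta_hDw|^2\,dz\le c(M,\eta)\int_{Q_r}(v^2+|f|^2)\,dz,
\]
which proves the first claim.

For \eqref{eq:chain}, fix $t$ and a line parallel to $e_i$ on which $Dw$ is locally absolutely continuous. With $x':=x+he_i$, the difference quotient of $a$ is
\[
\frac{a(x',t,v(x',t))-a(x,t,v(x',t))}{h}+\frac{a(x,t,v(x',t))-a(x,t,v(x,t))}{h}.
\]
If $v(x,t)>2$, the first term is at most $K\bar v^{\,p-2}+o(1)$ in modulus, by Lemma \ref{lem:trunc}(ii). The second tends to $a_sD_iv$ almost everywhere. This includes the set $\{v=M\}$, because $D_iv=0$ almost everywhere there and $a$ is Lipschitz in $s$. The product rule completes the proof.
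\end{proof}

\section{Local boundedness of $Dw$}\label{sec:local}

\subsection{Step 1: a Caccioppoli-type inequality}

\begin{prop}\label{prop:cacc}
Let $\eta$ be a cut-off function for a cylinder $Q=B\times I\subset Q_r$, let $k\ge2$, and put $\mu:=\bar v^{\,p-2}$. Then
\begin{multline*}
\esssup_I\int_B\eta^2(v-k)_+^2\,dx+\int_{Q\cap\{v>k\}}\mu\,\eta^2|Dv|^2\,dz\\
\le c\int_{Q\cap\{v>k\}}\Big(v^2|\partial_t\eta|+\mu v^2(\eta^2+|D\eta|^2)+\frac{|f|^2}{\mu}\Big)dz .
\end{multline*}
\end{prop}

\begin{proof}
Let $\phi(s):=(1-k/s)_+$. The map $\xi\mapsto\phi(|\xi|)\xi$ is Lipschitz, and it is the gradient of $\frac12(|\xi|-k)_+^2$. Differentiate \eqref{eq:P} in $x_i$, test with $\varphi_i:=\eta^2\phi(v)D_iw$, and sum over $i$. For almost every $\tau\in I$ we obtain
\begin{equation}\label{eq:tested}
\frac12\int_{B\times\{\tau\}}\eta^2(v-k)_+^2\,dx+\int_{Q\cap\{t<\tau\}}J\,dz=\int_{Q\cap\{t<\tau\}}\eta\,\partial_t\eta\,(v-k)_+^2\,dz,
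\end{equation}
where
\[
J:=\sum_i\big(\langle D_i[A_M(\cdot,Dw)],D\varphi_i\rangle+f\cdot D_i\varphi_i\big).
\]
To justify this, mollify the system in $x$ and build $\varphi_i$ from the mollified gradient, which has a time derivative in $L^2$. By Lemma \ref{lem:diff}, the gradients of these test functions converge weakly in $L^2$, while the factors multiplying them converge strongly.

Almost everywhere on $\{v\le k\}$ we have $J=0$. On $\{v>k\}$ we have $v\phi'=1-\phi$ and
\[
D\varphi_i=\eta^2Z_i+2\eta\phi\,D_iw\otimes D\eta,\qquad Z_i:=\phi\,D_iDw+\phi'\,D_iw\otimes Dv .
\]
Define $P\ge0$ by $P^2:=\phi|D^2w|^2+(1-\phi)|Dv|^2$. Since $0\le\phi\le1$ and $|Dv|\le|D^2w|$, each of $|Dv|$, $\phi|D^2w|$ and $|Z_i|$ is at most $P$. Using $\langle Dw,D_iDw\rangle=vD_iv$, we compute
\[
\sum_i\langle a\,D_iDw+a_sD_iv\,Dw,\,Z_i\rangle
=aP^2+va_s\bigg(\phi|Dv|^2+(1-\phi)\Big|\sum_iD_iv\,\frac{D_iw}{v}\Big|^2\bigg).
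\]
The last bracket lies between $0$ and $|Dv|^2\le P^2$. By Lemma \ref{lem:trunc}(ii), the whole expression is therefore at least $\min\{a,a+va_s\}P^2\ge c^{-1}\mu P^2$. The same item gives $a+v|a_s|\le c\mu$, so \eqref{eq:chain} yields
\[
J\ge c^{-1}\mu\eta^2P^2-c\mu\,\eta P\,v|D\eta|-c(\mu v+|f|)\big(\eta^2P+\eta v|D\eta|\big).
\]
By Young's inequality and $|Dv|\le P$,
\[
J\ge c^{-1}\mu\eta^2|Dv|^2-c\mu v^2(\eta^2+|D\eta|^2)-c\mu^{-1}|f|^2 .
\]
Inserting this into \eqref{eq:tested} proves the claim.
\end{proof}

\subsection{Step 2: a De Giorgi-type lemma}
The next lemma assumes a bound on $\bar v$, but none on $v$.

\begin{lem}\label{lem:DG}
There is $\sigma=\sigma(n,N,p,C_1,K)\in(0,\frac12)$ with the following property. If $2\le k\le M$, $Q=Q^k_\rho(z)\subset Q_r$ and
\begin{equation}\label{eq:hyp}
\bar v\le4k\ \text{ a.e.\ in }Q,\qquad\int_{Q\cap\{v>k\}}v^2\,dz\le\sigma k^2|Q|,\qquad[f]\le\sigma k^\vartheta,
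\end{equation}
then $v\le2k$ almost everywhere in $Q^k_{\rho/2}(z)$.
\end{lem}

\begin{proof}
Put $\nu:=k^{p-2}$. On $Q\cap\{v>k\}$ we have $k\le\bar v\le4k$, so $\mu\simeq\nu$ there. For $j\ge0$ let
\[
\mathcal Q_j:=Q^k_{(1+2^{-j})\rho/2}(z),\qquad m_j:=4^{-(n+2)j}\sigma|Q| .
\]
Define the levels and the superlevel sets by
\[
k_0:=k,\qquad k_{j+1}:=k_j+m_{j+1}^{-1/q}\,\|(v-k_j)_+\|_{L^q(\mathcal Q_{j+1})},\qquad E_j:=\mathcal Q_j\cap\{v>k_j\}.
\]
The levels are finite by \eqref{eq:incr} below. They are chosen so that
\begin{equation}\label{eq:Ej}
|E_j|\le m_j,\qquad\|v\|_{L^2(E_j)}\le k_jm_j^{1/2}.
\end{equation}
For $j=0$ this follows from \eqref{eq:hyp}. Chebyshev's inequality gives $|E_{j+1}|\le m_{j+1}$. Since $v\le k_j+(v-k_j)_+$, H\"older's inequality then gives
\[
\|v\|_{L^2(E_{j+1})}\le k_jm_{j+1}^{1/2}+m_{j+1}^{1/2-1/q}\|(v-k_j)_+\|_{L^q(\mathcal Q_{j+1})}=k_{j+1}m_{j+1}^{1/2}.
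\]

It remains to show that $k_j\le2k$ for all $j$. Take a cut-off function $\eta$ for $\mathcal Q_j$ with $\eta=1$ on $\mathcal Q_{j+1}$, $|D\eta|\le c2^j/\rho$ and $|\partial_t\eta|\le c2^j\nu/\rho^2$. Put $\psi:=\eta(v-k_j)_+$. Proposition \ref{prop:cacc} at the level $k_j$, together with \eqref{eq:Ej} and $\rho<1$, gives
\[
\frac1\nu\esssup_t\int\psi^2\,dx+\int_{\mathcal Q_j}|D\psi|^2\,dz\le c\bigg(\frac{4^j}{\rho^2}\,k_j^2m_j+\frac{\omega(m_j)^2}{\nu^2}\bigg).
\]
Hence, by \eqref{eq:sob},
\begin{equation}\label{eq:incr}
\|(v-k_j)_+\|_{L^q(\mathcal Q_{j+1})}\le c\,\nu^{\frac1{n+2}}\bigg(\frac{2^j}{\rho}\,k_jm_j^{1/2}+\frac{\omega(m_j)}{\nu}\bigg).
\end{equation}
Now $\frac12-\frac1q=\frac1{n+2}$ and $(\nu m_j)^{\frac1{n+2}}=4^{-j}(\sigma|B_1|)^{\frac1{n+2}}\rho$. Therefore
\begin{equation}\label{eq:step}
k_{j+1}-k_j\le c\,\sigma^{\frac1{n+2}}2^{-j}k_j+c\,\nu^{-\frac{n+1}{n+2}}\,m_j^{-1/q}\omega(m_j).
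\end{equation}
The intervals $(m_j,2m_j)\subset(0,|Q_r|)$ are disjoint and $\omega$ is nondecreasing. Thus
\[
\sum_{j\ge0}m_j^{-1/q}\omega(m_j)\le c[f]\le c\,\sigma k^\vartheta=c\,\sigma k\,\nu^{\frac{n+1}{n+2}}.
\]
If $k_0,\dots,k_j\le2k$, then summing \eqref{eq:step} gives $k_{j+1}\le k+c(\sigma^{\frac1{n+2}}+\sigma)k$. This is at most $2k$ once $\sigma$ is fixed small enough. By induction, $k_j\le2k$ for all $j$, and so
\[
|Q^k_{\rho/2}(z)\cap\{v>2k\}|\le|E_j|\le m_j\to0.\qedhere
\]
\end{proof}

\subsection{Step 3: the bound for the truncated gradient}

\begin{thm}\label{thm:approx}
Let $\eps$ be small and consider either of the following cases, with $\lambda(d)$ defined for $d>0$:
\begin{enumerate}
\item[(a)] $p>\frac{2n}{n+2}$, $[f]<\infty$, and $\lambda(d):=1+[f]^{1/\vartheta}+\big(d^{-(n+2)}\mathcal E_\eps\big)^{1/\kappa_0}$;
\item[(b)] $1<p\le2$, $f=0$, $U<\infty$, and $\lambda(d):=1+(U/d)^{2/p}$.
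\end{enumerate}
Then $\bar v\le c\,\lambda\big((1-s)r\big)$ almost everywhere in $Q_{sr}$.
\end{thm}

\begin{proof}
Let $S(\tau):=\esssup_{Q_\tau}\bar v$, so that $S\le M$. For $sr\le\tau<\tau'\le r$ put
\[
d:=\tau'-\tau,\qquad k:=\tfrac14S(\tau')+\Lambda\lambda(d),
\]
where $\Lambda\ge2$ will depend only on $n,N,p,C_1,K$. We claim that
\begin{equation}\label{eq:half}
S(\tau)\le2k=\tfrac12S(\tau')+2\Lambda\lambda(\tau'-\tau).
\end{equation}
The theorem then follows from Lemma \ref{lem:abs}.

The claim is trivial if $k>M$, so let $k\le M$. Put $\nu:=k^{p-2}$ and $\rho:=\frac d2\min\{1,\sqrt\nu\}$. For every $z\in Q_\tau$,
\[
Q:=Q^k_\rho(z)\subset Q':=Q^k_{2\rho}(z)\subset Q_d(z)\subset Q_{\tau'}.
\]
Countably many of the cylinders $Q^k_{\rho/2}(z)$ cover $Q_\tau$. By Lemma \ref{lem:DG}, it is therefore enough to verify \eqref{eq:hyp}. The first condition holds even on $Q'$, since $S(\tau')\le4k$. In particular, $\bar v^{\,p-2}\simeq\nu$ on $Q'\cap\{v>k\}$. The third condition holds if $\Lambda^{-\vartheta}\le\sigma$. We now check the second.

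\emph{Case} (a). We have $\nu|Q|=|B_1|\rho^{n+2}$ and $k^2\rho^{n+2}=(d/2)^{n+2}k^{\kappa_0}$, with $\kappa_0>0$. Hence
\[
\frac1{k^2|Q|}\int_{Q\cap\{v>k\}}v^2\,dz\le\frac{c\,\mathcal E_\eps}{k^2\nu|Q|}\le\frac{c\,\mathcal E_\eps}{d^{n+2}k^{\kappa_0}}\le c\,\Lambda^{-\kappa_0}.
\]

\emph{Case} (b). Let $\eta$ be a cut-off function for $Q'$ with $\eta=1$ on $Q$, $|D\eta|\le c/\rho$ and $|\partial_t\eta|\le c\nu/\rho^2$. Testing \eqref{eq:P} with $\eta^2w$ and using Lemma \ref{lem:max}, we get
\[
\int_{Q'}\eta^2av^2\,dz\le\int_{Q'}\big(U^2|\partial_t\eta|+2U\eta\,av\,|D\eta|\big)\,dz .
\]
Where $v\le k$, we have $av=g(v)\le g(k)\le c\nu k$. Where $v>k$, we have $a\simeq\nu$, and so $2U\eta av|D\eta|\le\frac12\eta^2av^2+c\nu U^2|D\eta|^2$. We absorb the term $\frac12\eta^2av^2$ and divide by $\nu k^2|Q|$. Since $k\rho=\frac d2k^{p/2}\ge\frac12\Lambda^{p/2}U$, the result is
\[
\frac1{k^2|Q|}\int_{Q\cap\{v>k\}}v^2\,dz\le c\bigg(\frac{U^2}{k^2\rho^2}+\frac{U}{k\rho}\bigg)\le c\,\Lambda^{-p/2}.
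\]

In both cases the right-hand side is at most $\sigma$ for large $\Lambda$. This proves \eqref{eq:half}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:orlicz} and \ref{lem:conv}, the bound in Theorem \ref{thm:approx} stays bounded as $\eps\to0$, whereas $M\ge1/\eps$. For small $\eps$ it is thus less than $M$, which means that
\[
|Dw_\eps|=\bar v\le c\,\lambda\big((1-s)r\big)\qquad\text{a.e.\ in }Q_{sr}.
\]
Since $w_\eps\to u$ in $L^2(Q_r)$, the gradients converge to $Du$ weakly$^*$ in $L^\infty(Q_{sr})$. Lower semicontinuity of the norm, the bound $\limsup\mathcal E_\eps\le cr^{n+2}Y$ and the inequality $Y\ge1$ now give \eqref{eq:sharpa} and \eqref{eq:sharpb}.

For (a), put $\Gamma:=(1-s)^{-\frac{\hat n+2}{\kappa}}Y^{\frac1\kappa}\ge1$. Since $n\le\hat n$ and $0<\kappa\le\kappa_0$, estimate \eqref{eq:sharpa} implies
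\[
\esssup_{Q_{sr}}|Du|\le c\,\Gamma\big(1+[f]^{1/\vartheta}\big)\le c\,\Gamma\exp([f]).
\]
Lemma \ref{lem:orlicz} turns this into the asserted inequality.

For (b), since $r,s\in(0,1)$ and $Y\ge1$, estimate \eqref{eq:sharpb} implies
\[
\esssup_{Q_{sr}}|Du|\le c\,\frac{(1+U^2)^{\frac1p}}{[(1-s)r]^{\frac2p}}\le c\,\frac{(1+U^2)^{\frac{n+2}{2p}}}{[(1-s)^2r]^{\frac{n+2}{p}}}\,Y^{\frac1p}.\qedhere
\]
\end{proof}

\end{document}
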